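# A short proof that directed k-Disjoint Shortest Paths is polynomial for fixed k

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof, about one page long, that $k$ vertex-disjoint shortest paths in a digraph with positive real weights can be found in time $n^{O(k^2)}$. The algorithm repeatedly merges systems of disjoint shortest paths and keeps one system of each type. The analysis counts only the arcs that leave a ball around a source. A separate section shows that the same algorithm, with one parameter lowered, solves the problem in time $n^{O(k\log k)}$.

## 1. Introduction

An instance of *directed $k$-Disjoint Shortest Paths* ($k$-DSP) consists of a digraph $G$ on $n$ vertices, positive real arc weights $w$, and terminal pairs $(s_1,t_1),\dots,(s_k,t_k)$. A *solution* consists of pairwise vertex-disjoint paths $P_1,\dots,P_k$, where $P_i$ is a shortest $s_i$–$t_i$ path. Additions and comparisons of weights have unit cost.

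**Theorem 1.** *Directed $k$-DSP with positive real weights can be solved deterministically in time $n^{O(k^2)}$. The algorithm outputs a solution if one exists.*

### Previous results

Eilam-Tzoreff [6] asked whether the problem is polynomial for every fixed $k$. Bérczi and Kobayashi [3] settled the directed case $k=2$. Lochet [9] settled unweighted undirected graphs, and Bentert, Nichterlein, Renken and Zschoche [2] improved his exponent. Three preprints from November 2026 settle the directed case.

- Cao, Qi and Wang [5, Theorem 1.1] prove it for positive real weights, with an exponent doubly exponential in $k$.
- Amiri [1] obtains $n^{O(k^2)}$ for positive real weights. He draws the paths as curves in a space of potentials and runs a dynamic program over guillotine cuts, with the pebbling algorithm of [7] at the leaves.
- Lochet, Ramanujan and Saurabh [10] obtain $n^{O(k^2)}$ by a dynamic program over guillotine cuts of a grid of distance vectors. They write the proof for unit weights and remark that it adapts to positive weights. They also sketch an $n^{O(k\log k)}$ algorithm.

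The proof in [10] is the simplest one we know, so we compare with it.

### What is new

Theorem 1 is known; our contribution is a simpler proof. We keep the central idea of [1, 10]: split a solution recursively at distance thresholds chosen by averaging, and note that only $2k$ thresholds matter at any time. Two changes remove most of the remaining work.

**We count arcs in one direction only.** In a digraph, the distance from a source can drop arbitrarily along one arc. Both [1] and [10] deal with this by bounding the total variation of a coordinate along a path. We never bound the drops. A path that leaves a ball and returns, or enters it and comes out again, uses an arc *leaving* the ball. The triangle inequality controls those arcs directly.

**We use one closure rule on actual paths.** The algorithm does not enumerate regions, cuts or boundary conditions. Everything it stores is a system of disjoint shortest paths, so it is sound by construction. Thresholds occur only in the analysis, so real weights and unreachable vertices need no extra work.

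| Ingredient of [10] | In this proof |
|---|---|
| Shortest-path DAGs and coloured arcs | Not needed |
| Grid, side lengths, arcs crossing faces or spanning cuts | Arcs leaving a ball |
| Total-variation bound (their Lemma 5) | Not needed |
| Separate charge for two unbounded arcs per path | Not needed |
| States, pieces, validity, and a recurrence matching boundary arcs | Keep one merge of each new type |
| Subroutine deciding validity in a one-point box | List all systems with at most $k$ vertices |
| Two inductions, for soundness and completeness | One induction |
| Written for unit weights | Positive real weights |

Section 2 is the entire proof of Theorem 1. It assumes only that distances can be computed in polynomial time.

Section 3 is not needed for Theorem 1. It gives a complete proof, for real weights, of the $n^{O(k\log k)}$ bound sketched in [10]. That sketch uses a second, more elaborate dynamic program, whereas here only a parameter changes.

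## 2. Proof of Theorem 1

### The algorithm

Among parallel arcs keep only a lightest one. Compute all distances, and put $d_i(v)=\operatorname{dist}(s_i,v)\in[0,\infty]$.

A *linkage* is a subgraph formed by pairwise vertex-disjoint shortest paths of $G$, with arbitrary ends. A single vertex counts as a path. The *type* of a linkage records

- the pair (first vertex, last vertex) of each of its paths, and
- for each $i$, the minimum and the maximum of $d_i$ over the whole linkage.

The empty linkage has a type of its own. A *merge* of two vertex-disjoint linkages is any linkage obtained from their union by adding zero or more arcs between its vertices. Let $p=2k^2+k$.

> **Algorithm.** List all linkages with at most $k$ vertices. As long as two listed linkages have a merge with at most $p$ paths whose type is not yet on the list, add one such merge to the list. Finally, output a listed linkage that is a solution, or report that there is none.

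Linkages with at most $p$ paths have $n^{O(p+k)}$ types, since each $d_i$ takes at most $n$ values. Two listed linkages have at most $(n+1)^{2p}$ merges, since the added arcs start at distinct last vertices. So brute force runs the algorithm in time $n^{O(p)}=n^{O(k^2)}$.

### Correctness

Suppose that a solution $P=P_1\cup\dots\cup P_k$ exists. For every $S\subseteq V(P)$, the induced subgraph $P[S]$ is a linkage. Call $S$ *found* if the final list contains a linkage of the same type as $P[S]$. Every set of at most $k$ vertices is found. We must show that $V(P)$ is found, since a linkage of the same type as $P$ is a solution.

A *ball* is a set $\{v: d_i(v)\le r\}$, where $1\le i\le k$ and $r\in\mathbb R$. An arc $uv$ *leaves* a ball if $u$ is in the ball and $v$ is not.

**Lemma 1.** *Let $B$ be a ball. If $S\cap B$ and $S\setminus B$ are found and $P[S]$ has at most $p$ paths, then $S$ is found.*

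*Proof.* Let $L'$ and $L''$ be listed linkages with the types of $P[S\cap B]$ and $P[S\setminus B]$. Their types force $L'$ to lie inside $B$ and $L''$ outside $B$, so they are vertex-disjoint.

In $P[S]$, replace each path of $P[S\cap B]$ or $P[S\setminus B]$ by the path of $L'\cup L''$ with the same ends. The replacement has the same length, because both paths are shortest. The result is therefore a merge of $L'$ and $L''$ with the type of $P[S]$. Since the algorithm has stopped, this type is on the list. ∎

Let $Q_j(S)$ be the subpath of $P_j$ from its first to its last vertex in $S$; it is empty if $P_j$ avoids $S$. A ball is *cheap for $S$* if at most $k$ arcs of $Q_1(S)\cup\dots\cup Q_k(S)$ leave it. Such a ball is also cheap for every subset of $S$.

**Lemma 2.** *If $|S|>k$, then some ball that is cheap for $S$ contains some but not all vertices of $S$.*

*Proof.* This is the usual averaging over the radius of a ball, as in [8]. Let $Q_i(S)$ have the largest length $\ell$ among the paths $Q_j(S)$, and let it run from $x$ to $y$. Some $P_j$ contains two vertices of $S$, so $\ell>0$. Since $P_i$ is a shortest path from $s_i$, we have $d_i(y)-d_i(x)=\ell$.

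Choose $r$ uniformly in $[d_i(x),d_i(y))$. The ball $\{v:d_i(v)\le r\}$ contains $x$ but not $y$. An arc $uv$ leaves it only if
$$d_i(u)\le r<d_i(u)+w(uv),$$
which has probability at most $w(uv)/\ell$. The paths $Q_j(S)$ have total length at most $k\ell$. So the expected number of their arcs leaving the ball is at most $k$, and some $r$ gives a cheap ball. ∎

Call $S$ *good* if it can be obtained from $V(P)$ by intersecting with, and subtracting, balls that are cheap for $S$.

**Lemma 3.** *If $S$ is good, then $P[S]$ has at most $2k^2+k$ paths.*

*Proof.* Balls with the same index $i$ are nested, so only the smallest one intersected and the largest one subtracted matter. Thus at most $2k$ cheap balls define $S$.

A *gap* of $S$ is a subpath of some $P_j$ whose two ends are in $S$ and whose interior is nonempty and avoids $S$. Let $z$ be an inner vertex of a gap. Since $z\notin S$, one of the defining balls contains both ends of the gap but not $z$, or contains $z$ but neither end. In both cases an arc of the gap leaves that ball.

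The gaps are arc-disjoint subpaths of the paths $Q_j(S)$, so there are at most $2k\cdot k$ of them. Every path of $P[S]$ is either the first one on its $P_j$ or directly follows a gap. ∎

**Every good set $S$ is found**, by induction on $|S|$. This is clear if $|S|\le k$. Otherwise take a ball $B$ from Lemma 2. The sets $S\cap B$ and $S\setminus B$ are smaller than $S$, and they are good because cheapness passes to subsets. So they are found, and then $S$ is found by Lemmas 1 and 3.

The set $V(P)$ is good, using no balls at all. This proves Theorem 1. ∎

## 3. The same algorithm in time $n^{O(k\log k)}$

The running time $n^{O(p)}$ and Lemma 1 hold for every $p\ge k$. Put
$$H=1+\tfrac12+\dots+\tfrac1k,\qquad M=k+16kH.$$

**Theorem 2.** *The algorithm remains correct with $p=\lceil 6M\rceil$. Hence, for $k\ge2$, directed $k$-DSP with positive real weights can be solved deterministically in time $n^{O(k\log k)}$.*

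The decomposition, by nested cubes around a median with their sides taken in random order, comes from [10, Section 4]. Counting in one direction lets us apply the argument of Călinescu, Karloff and Rabani [4] to it directly.

*Proof.* Replace the value $\infty$ of the functions $d_i$ by one number larger than all finite distances. This does not change which linkages have the same type. Lemma 1 and the inequalities $d_i(v)\le d_i(u)+w(uv)$ remain true.

We show by induction on $|S|$ that a set $S\subseteq V(P)$ is found whenever $P[S]$ has at most $4M$ paths. This covers $S=V(P)$. Fix such a set $S$ with $|S|>k$. It has at most $4M$ gaps.

**Steps.** A *step* is a pair $uv$ of vertices of $S$ such that $v$ is the next vertex of $S$ after $u$ on some $P_j$. Its length is $\operatorname{dist}(u,v)$. A step is either an arc of $P$ or joins the ends of a gap. For $T\subseteq S$, the steps with both ends in $T$ divide $T$ into disjoint paths. Let $\pi(T)$ be the number of these paths. We use three facts.

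(a) The number of paths of $P[T]$ is $\pi(T)$ plus the number of gaps of $S$ with both ends in $T$.

(b) $\pi(T\cap T')\le\pi(T)+\pi(T')$.

(c) If $z$ steps with both ends in $T$ leave a ball $B$, then $\pi(T\cap B)$ and $\pi(T\setminus B)$ are both at most $\pi(T)+z$.

For (a), delete the steps that are not arcs of $P$. For (b), a first vertex of a path in $T\cap T'$ is a first vertex in $T$ or in $T'$. For (c), a last vertex in $T\cap B$ is a last vertex in $T$ or the tail of one of the $z$ steps. Likewise, a first vertex in $T\setminus B$ is a first vertex in $T$ or the head of one of them.

**Cubes.** Let $c_i$ be the lower median of $d_i$ over the first vertices of the gaps of $S$. If there are no gaps, let $c_i$ be any value of $d_i$ on $S$. For $r>0$, the $2k$ *sides at radius $r$* are
$$A_i^+=\{v:d_i(v)>c_i+r\},\qquad A_i^-=\{v:d_i(v)\le c_i-r\}.$$
Each side is a ball or the complement of a ball. Let $C(r)$ be the set of vertices of $S$ that lie in no side at radius $r$. It grows with $r$.

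**Claim.** *For every $R>0$ there are a set $U$ with $C(4R)\subseteq U\subseteq S$, a radius $r\in[R,2R]$, and an order of the sides at radius $r$ with the following property. When the sides are removed from $U$ one at a time in this order, every removed part and every remainder has $\pi\le M$.*

The last remainder is $C(r)$, so in particular $\pi(C(r))\le M$.

To prove the claim, let $U$ consist of the vertices $v\in S\cap V(P_j)$ with $|d_j(v)-c_j|\le 4R$, for $j=1,\dots,k$. Then $C(4R)\subseteq U$ and $\pi(U)\le k$, and the steps within $U$ have total length at most $8kR$.

Choose $r\in[R,2R]$ and the order uniformly and independently. When a side is removed, *charge* every step that leaves the corresponding ball and whose two ends were both still present. Let $Z$ be the total number of charges. By (c), all removed parts and remainders have $\pi\le k+Z$.

Fix a step $uv$ within $U$, and number the indices so that
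$$d_1(v)-c_1\ge\dots\ge d_k(v)-c_k.$$
The step leaves the ball complementary to $A_i^+$ with probability at most $\operatorname{dist}(u,v)/R$. If it does, then $v$ lies in all of $A_1^+,\dots,A_i^+$. The step is then charged for $A_i^+$ only if $A_i^+$ comes first among these $i$ sides. This has probability $1/i$, independently of $r$.

So the sides $A_i^+$ charge the step at most $H\operatorname{dist}(u,v)/R$ times in expectation. The same bound holds for the sides $A_i^-$: use $u$ in place of $v$, and number the indices by decreasing $c_i-d_i(u)$. Hence
$$\mathbb E[Z]\le 2H\cdot\frac{8kR}{R}=16kH,$$
which proves the claim.

**Peeling $S$.** Choose $R_0$ with $C(R_0)=S$. For $h\ge0$, apply the claim with $R_h=2^{-h}R_0$ to obtain $U_h$, $r_h$ and an order. Then $C(r_0)=S$, and for $h\ge1$,
$$C(r_h)\subseteq C(r_{h-1})\subseteq C(4R_h)\subseteq U_h.$$

Starting from $S$, remove the sides at radius $r_1$ in their order, then those at radius $r_2$, and so on. In round $h$, every removed part or remainder is the intersection of $C(r_{h-1})$ with the corresponding set for $U_h$. By (b) it has $\pi\le2M$. This gives three conclusions.

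- Every remainder induces at most $2M+4M\le p$ paths in $P$, by (a).
- Every removed part lies strictly on one side of some median $c_i$. So it is a proper subset of $S$, and it contains the first vertices of at most $2M$ gaps of $S$. By (a) it induces at most $4M$ paths, so it is found by induction.
- After finitely many rounds, every remaining vertex satisfies $d_j(v)=c_j$ for all $j$. Each $P_j$ has at most one such vertex. So this remainder has at most $k$ vertices and is found.

Now put the removed parts back in reverse order. Lemma 1 shows that each remainder in turn is found, and finally that $S$ is found. ∎

## References

1. S. Amiri. Directed $k$ disjoint shortest paths is polynomial for every fixed $k$. arXiv:2611.36595, 2026.
2. M. Bentert, A. Nichterlein, M. Renken, P. Zschoche. Using a geometric lens to find $k$ disjoint shortest paths. ICALP 2021.
3. K. Bérczi, Y. Kobayashi. The directed disjoint shortest paths problem. ESA 2017.
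4. G. Călinescu, H. Karloff, Y. Rabani. Approximation algorithms for the 0-extension problem. SODA 2001.
5. Y. Cao, H. Qi, H. Wang. Directed $k$-disjoint shortest paths in polynomial time. arXiv:2611.34013, 2026.
6. T. Eilam-Tzoreff. The disjoint shortest paths problem. *Discrete Applied Mathematics* 85, 1998.
7. S. Fortune, J. Hopcroft, J. Wyllie. The directed subgraph homeomorphism problem. *Theoretical Computer Science* 10, 1980.
8. T. Leighton, S. Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. *Journal of the ACM* 46, 1999.
9. W. Lochet. A polynomial time algorithm for the $k$-disjoint shortest paths problem. SODA 2021.
10. W. Lochet, M. S. Ramanujan, S. Saurabh. Directed disjoint shortest paths via guillotine cuts. arXiv:2611.36548, 2026.
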